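\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Roman{Thm}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\hG}{h_{\rm GCE}}
\newcommand{\hA}{h_{\rm arc}}
\newcommand{\hC}{h_{\rm core}}
\newcommand{\Crit}{{\rm Crit}}
\newcommand{\Imp}{{\rm Imp}}
\newcommand{\dist}{{\rm dist}}

\begin{document}
\title[Core Entropy by Counting Ray Pairs]{To Obtain the Generalized Core Entropy and its Lower Envelope by Counting Ray Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

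\begin{abstract}
Luo, Tan, Yang and Yao attached a generalized core entropy $\hG(f)$ to every polynomial $f$ with a connected Julia set. We give a short proof of their three main theorems: the maximal dendrite factor exists; $\hG$ extends the real entropy and the classical core entropy; and the lower envelope $\hC$ of $\hG$ on the Mandelbrot set is continuous and has connected sublevel sets. The continuity of the classical core entropy is not assumed. We show that
$\hC(c)=\sup_n\frac1n\log^+\frac{w_n(c)}{12n}$, where $w_n(c)$ counts the wakes that contain $c$ and have ray period dividing $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Throughout, $f$ is a polynomial of degree $d\ge2$ whose filled Julia set $K$ is connected, and $J=\partial K$. Nothing is assumed about local connectedness or about neutral cycles. The entropy of $(J,f)$ is always $\log d$ \cite{Lyubich}, so one looks for smaller systems. If $f$ is post-critically finite (shortly, PCF), Thurston's core entropy is the entropy $h(\Hc(f),f)$ on the Hubbard tree. If the coefficients and the critical points are real, one has the real entropy $h(K\cap\bbR,f)$. Luo, Tan, Yang and Yao \cite{LTYY} found a common extension of the two, which we now recall.

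A {\bf dendrite} is a locally connected continuum, possibly a point, with no simple closed curve. A continuous map is {\bf monotone} if its point inverses are connected.

\begin{defi}
A {\bf dendrite factor} of a system is a self-map of a dendrite onto which the system is semi-conjugated by a monotone surjection. A dendrite factor of $(J,f)$ is {\bf maximal} if all dendrite factors of $(J,f)$ are dendrite factors of it.
\end{defi}

Theorems \ref{I} to \ref{III} below are the main results of \cite{LTYY}. Our purpose is to prove them more simply.

\begin{Thm}\label{I}
There is a maximal dendrite factor $(\Tc,g)$ of $(J,f)$.
\end{Thm}

The semi-conjugacy will be the restriction of a map $\pi:K\to\Tc$ that is constant on every bounded Fatou component.

\begin{defi}
Let $\Tc_0$ be the smallest $g$-invariant subcontinuum of $\Tc$ containing $\pi(\Crit(f))$. The {\bf generalized core entropy} (shortly, GCE) of $f$ is $\hG(f)=h(\Tc_0,g)$.
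\end{defi}

\begin{Thm}\label{II}
For $f$ with real coefficients and real critical points, $\hG(f)=h(K\cap\bbR,f)$. For PCF $f$, $\hG(f)=h(\Hc(f),f)$.
\end{Thm}

Now let $f_c(z)=z^2+c$, with $c$ in the Mandelbrot set $\M$. The map $c\mapsto\hG(f_c)$ is discontinuous. Its {\bf lower envelope} is
\[
\hC(c)=\liminf_{\M\setminus\{c\}\ni c'\to c}\hG(f_{c'}).
\]

\begin{Thm}\label{III}
The function $\hC:\M\to\bbR$ is continuous, and $\hC^{-1}([0,t])$ is a continuum for every $t\ge0$.
\end{Thm}

In \cite{LTYY} these theorems rest on the theory of atoms of planar compacta, Kiwi's laminations, P\'erez-Marco's Siegel compacta, a monotonicity theorem and a tuning theorem. Theorem \ref{III} also rests on the continuity of the core entropy in the external angle, due to Tiozzo \cite{Tiozzo} and to Dudko and Schleicher \cite{DS}, and the authors of \cite{LTYY} ask for a proof that does without it. We use none of these results. Instead we compare $\hG$ with the following quantity. Here $[u,v]$ is the arc of $\Tc$ from $u$ to $v$, possibly a point, and $h(A,g)$ is Bowen's entropy of a compact set $A$, which need not be invariant \cite[\S7.2]{Walters}.

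\begin{defi}
The {\bf arc entropy} $\hA(f)$ is the supremum of $h\big([\pi(a),\pi(b)],g\big)$ over all points $a,b$ of the critical orbits.
\end{defi}

These arcs lie in $\Tc_0$, so $\hA\le\hG$. The proof has two main estimates. The first, Theorem \ref{strip}, says that a chain of $f^n$-invariant ray pairs has at most $6dn\,e^{n\hA(f)}$ members. It gives Theorem \ref{II} and the lower semi-continuity of $c\mapsto\hA(f_c)$. The second, Theorem \ref{upper}, bounds the arc entropy near $c$ by the growth rate of the number of wakes containing $c$. Together they make $\hA$ continuous on $\M$. Since $\hA=\hG$ on the interior of $\M$, it is the lower envelope.

Let us relate this to earlier work. Finest monotone maps of Julia sets are due to Blokh, Curry and Oversteegen \cite{BCO}, where one also finds that such maps collapse impressions. Dendrite quotients built from densely ordered cut points appear in \cite{Bowditch}. Obtaining lower semi-continuity from horseshoes goes back to Misiurewicz \cite{Mis}. The graph in Subsection \ref{sub:upper} is a one-index form of the graph that Tiozzo \cite{Tiozzo} derived from Thurston's algorithm. It is governed by the $\rho$-function of kneading theory \cite{BS}, and we study it by first returns, as is usual for countable Markov chains \cite{VJ}.

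The closest recent work is that of Gao \cite{Gao}, who proves that the biaccessibility dimension is continuous in every degree, without using the continuity theorem of \cite{GT}. That result goes much further in parameter space, but it concerns a different quantity. Gao also works with inverse branches on strips between ray pairs, and with closed paths in a graph. He reaches the strips through laminations, critical markings and a uniform pruning procedure. We start from periodic ray pairs, so that one application of the pigeonhole principle produces the strip.

\begin{rema}
Besides textbook material, we quote the horseshoe theorem for graph maps, the local entropy formula, the basic theory of quadratic wakes, and Yoccoz's theorem on non-hyperbolic components. Each is stated where it is used. The last is needed only because such components of the interior of $\M$ have not been ruled out.
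\end{rema}

Section \ref{sec:general} treats all degrees and proves Theorems \ref{I} and \ref{II}. Section \ref{sec:quadratic} proves Theorem \ref{III}.

\section{GCE in Arbitrary Degree}\label{sec:general}

Subsection \ref{sub:MDF} builds $\Tc$ from real-valued functions. Subsection \ref{sub:strip} proves the first main estimate, and Subsection \ref{sub:tree} applies it to invariant trees. We use the elementary properties of dendrites and monotone maps in \cite[Chapters VIII, X, XIII]{Nadler}. From now on, Fatou components are understood to be bounded.

\subsection{The Construction of the Maximal Dendrite Factor}\label{sub:MDF}

We need Janiszewski's two theorems on the sphere \cite[\S61]{Kuratowski}.
\begin{itemize}
\item[(J1)] If two compact sets have connected intersection and neither separates $x$ from $y$, then their union does not separate $x$ from $y$.
\item[(J2)] If two continua have disconnected intersection, their union separates the sphere.
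\end{itemize}

\begin{defi}
A compact set $A\subset K$ is {\bf saturated} if $\overline W\subset A$ for every Fatou component $W$ with $\overline W\cap A\neq\emptyset$. A {\bf collapse} is a monotone map of $K$ onto a compact metric space that is constant on every Fatou component. Let $\Fc$ be the set of real-valued collapses.
\end{defi}

\begin{lemm}\label{saturated}
If $A$ is a saturated continuum, then $\bbC\setminus A$ and $A\cap J$ are connected. Any intersection of saturated continua is connected. A locally connected image of $K$ under a collapse is a dendrite.
\end{lemm}

\begin{proof}
Let $A$ be saturated. A bounded component $V$ of $\bbC\setminus A$ would lie in $K$, hence in a Fatou component $W$. Then $\partial V\subset A\cap\overline W$ would force $V\subset A$. So $A$ does not separate the plane. If $A$ is also connected, then $A\cap J=\partial A$ is the boundary of a simply connected domain of the sphere, and is connected.

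Finite unions and intersections of saturated sets are saturated. By (J2), two saturated continua therefore have connected intersection. Induction and compactness extend this to any family. Finally, a collapse pulls continua back to saturated continua. So two subcontinua of its image have connected intersection, and the image contains no simple closed curve.
\end{proof}

\begin{lemm}\label{extend}
Every monotone function $\varphi:J\to\bbR$ extends to a member of $\Fc$.
\end{lemm}

\begin{proof}
Fix a Fatou component $W$ and $t\in\bbR$. The sets $\{\varphi\le t\}$ and $\{\varphi\ge t\}$ have connected intersection, and their union $J$ separates $W$ from $\infty$. By (J1) one of them does too. Its complementary component containing $W$ is an open connected subset of $K$, so it equals $W$. Hence $\partial W$ lies in one of the two sets. As $t$ is arbitrary, $\varphi$ is constant on $\partial W$.

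Give $\varphi$ this value on $W$. Point inverses stay connected. The extension is continuous at each $z\in J$, because the segment from a point of $W$ to $z$ meets $\partial W$.
\end{proof}

Choose a sequence $(\varphi_i)$ that is dense in $\Fc$ for the uniform norm, and set
\[
\pi=(\varphi_1,\varphi_2,\ldots):K\to\bbR^{\mathbb N},\qquad \Tc=\pi(K).
\]
Every $\varphi\in\Fc$ is constant on the point inverses of $\pi$, and so is a continuous function of $\pi$.

\begin{theo}\label{finest}
The map $\pi$ is a collapse onto a dendrite, and $\pi|_J$ is monotone and onto $\Tc$. Every monotone map of $J$ onto a dendrite factors through $\pi|_J$, and every collapse onto a dendrite factors through $\pi$. Moreover, $\pi\circ f=g\circ\pi$ for a continuous $g:\Tc\to\Tc$.
\end{theo}

\begin{proof}
By Lemma \ref{saturated}, $\pi^{-1}(Q)$ is connected whenever $Q$ is a product of closed intervals. So $\pi$ is a collapse, and every point of $\Tc$ has arbitrarily small connected neighborhoods. Thus $\Tc$ is locally connected. The same lemma shows that $\Tc$ is a dendrite and that each point inverse meets $J$ in a continuum.

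The retractions of a dendrite onto its arcs are monotone and separate points. Composing with them, and using Lemma \ref{extend} for maps defined on $J$, we get both factorizations.

To find $g$, let $\kappa:K\to X$ be the monotone factor of $\pi\circ f$. Its point inverses are the components of those of $\pi\circ f$, so it is a collapse. It suffices to show that $X$ is locally connected, for then $\kappa$, and hence $\pi\circ f$, factors through $\pi$. Fix $x\in K$, and take nested continua $N_k$ that are neighborhoods of $\pi(f(x))$ and shrink to this point. Since $\pi^{-1}(N_k)$ is a continuum, $f^{-1}(\pi^{-1}(N_k))$ has at most $d$ components, each a union of point inverses of $\kappa$. If $C_k$ is the one containing $x$, then $\kappa(C_k)$ is a connected neighborhood of $\kappa(x)$. These neighborhoods shrink to $\kappa(x)$, because $\bigcap_kC_k=\kappa^{-1}(\kappa(x))$.
\end{proof}

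\begin{proof}[{\bf Proof for Theorem \ref{I}}]
By Theorem \ref{finest}, $(\Tc,g)$ is a dendrite factor of $(J,f)$, and the semi-conjugacy $\phi$ of any dendrite factor can be written as $\overline\phi\circ\pi|_J$. The map $\overline\phi$ is an onto semi-conjugacy because $\phi$ is. It is monotone because $\overline\phi^{-1}(v)=\pi(\phi^{-1}(v))$.
\end{proof}

\begin{rema}
The projection in \cite{LTYY} is the finest one that splits no atom and no Fatou component. It is a collapse onto a dendrite, and $\pi$ splits no atom because $\Tc$ is locally connected. So the two projections have the same point inverses.
\end{rema}

\subsection{The Strip Theorem}\label{sub:strip}

A {\bf ray pair} consists of two external rays with a common landing point, together with that point. It bounds two closed {\bf sides}. Two disjoint ray pairs bound a closed {\bf strip}, whose {\bf edges} they are. The {\bf width} of a side or a strip is the measure of the set of angles of the rays in it. Disjoint ray pairs $\Gamma_1,\ldots,\Gamma_w$ form a {\bf chain} if $\Gamma_j$ separates $\Gamma_i$ from $\Gamma_k$ whenever $i<j<k$. Two simple facts will be used repeatedly.
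\begin{itemize}
\item[(A)] If a continuum meets the boundary of a closed set in at most one point, then it meets the set in a connected set. In particular $K$ meets each side of a ray pair in a continuum.
\item[(B)] If a side or a strip contains no critical value of $f^n$, then all inverse branches of $f^n$ are defined on it and have disjoint images. Each image is again a side or a strip, and its width is $d^{-n}$ times the original one.
\end{itemize}

\begin{theo}[{\bf Strip Theorem}]\label{strip}
If $\Gamma_1,\ldots,\Gamma_w$ is a chain and $f^n(\Gamma_i)=\Gamma_i$ for all $i$, then
\[
w\le6dn\,e^{n\hA(f)}.
\]
\end{theo}

\begin{proof}
Let $F=f^n$, and assume $w\ge3$.

{\bf Step 1. Choosing a strip.} Each side $S$ of $\Gamma_i$ contains a point of a critical orbit. Otherwise the inverse branch of $F^2$ on $S$ that fixes the landing point would fix both rays. It would then map $S$ onto itself, against (B). Pick such points $a$ and $b$ in the outer sides of $\Gamma_1$ and $\Gamma_w$.

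The map $F$ has at most $(d-1)n$ critical values. Discard $\Gamma_1$, $\Gamma_w$ and the pairs containing a critical value. The remaining pairs fall into at most $(d-1)n+1\le dn$ blocks of consecutive pairs, such that the strip spanned by a block contains no critical value. We show that a block has at most $4e^{n\hA(f)}$ members. This suffices, since then
\[
w\le2+(d-1)n+4dn\,e^{n\hA(f)}\le6dn\,e^{n\hA(f)}.
\]
Renumber a block as $\Gamma_0,\ldots,\Gamma_{m+1}$, where we may assume $m\ge2$, and let $\Sigma$ be its strip.

{\bf Step 2. A horseshoe.} For $0\le i\le m+1$, let $\psi_i$ be the inverse branch of $F$ on $\Sigma$ with $\psi_i(\Gamma_i)=\Gamma_i$. These branches are distinct, since by (B) no branch maps the strip between $\Gamma_i$ and $\Gamma_j$ onto itself. So the strips $\Sigma_i=\psi_i(\Sigma)$ are disjoint. For $1\le i\le m$, the strip $\Sigma_i$ contains $\Gamma_i$ and misses $\Gamma_0\cup\Gamma_{m+1}$. Hence it lies in the interior of $\Sigma$ and separates the edges of $\Sigma$.

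For $\omega\in\{1,\ldots,m\}^k$, call $\Sigma_\omega=\psi_{\omega_1}\circ\cdots\circ\psi_{\omega_k}(\Sigma)$ a strip of level $k$. Strips of the same level are disjoint. Each $\Sigma_{\omega i}$ lies in $\Sigma_\omega$ and separates its edges. So all these strips separate $a$ from $b$.

{\bf Step 3. The horseshoe survives in $\Tc$.} For $x\in\bbC$, let $m^k\phi_k(x)$ be the number of strips of level $k$ that separate $x$ from $a$. The point $x$ lies in at most one strip of level $k$. Every other one separates $x$ from exactly one of $a$ and $b$, and the strips inside it do the same. Hence
\[
\phi_k\le\phi_l\le\phi_k+m^{-k}\qquad(l\ge k).
\]
Near any point $\phi_k$ varies by at most $m^{-k}$, so $\phi=\lim\phi_k$ is continuous. It is constant on Fatou components, which meet no edge. Exchanging $a$ and $b$ turns $\phi$ into $1-\phi$.

We claim that $\phi|_K\in\Fc$. Let $x\in K$ and $\phi(x)>t\ge0$, and choose $k$ with $\phi_k(x)>t$. Take the last strip of level $k$ that separates $x$ from $a$. Its edge facing $x$ has a side containing $x$ and $b$, and on this side $\phi\ge\phi_k(x)>t$. By (A), $K\cap\{\phi>t\}$ is therefore connected. So, for $0\le t\le1$,
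\[
K\cap\{\phi\ge t\}=\bigcap_{t'<t}\overline{K\cap\{\phi>t'\}}
\]
is a saturated continuum. By symmetry so is $K\cap\{\phi\le t\}$. Lemma \ref{saturated} shows that their intersection is connected, which proves the claim.

On $\Sigma_i$ we have $\frac{i-1}m\le\phi\le\frac im$. Since $\phi|_K$ is a continuous function of $\pi$, the compact sets $\pi(K\cap\Sigma_i)$ with $i$ odd are disjoint. Let $\delta>0$ be less than their mutual distances, and let $A=[\pi(a),\pi(b)]$. The continuum $\pi^{-1}(A)$ contains $a$ and $b$, so it meets each $\Sigma_\omega$ at some point $x_\omega$. We have $F^j(x_\omega)\in\Sigma_{\omega_{j+1}}$ for $0\le j<k$. As $\omega$ runs over the words of length $k$ in odd letters, the points $\pi(x_\omega)\in A$ thus form a $(kn,\delta)$-separated set for $g$. It follows that $m/2\le e^{nh(A,g)}$, and $m+2\le4e^{n\hA(f)}$.
\end{proof}

\subsection{On Invariant Trees}\label{sub:tree}

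We use the theorem of Llibre and Misiurewicz \cite[Theorem B]{LM}. Suppose that a continuous self-map $f$ of a finite graph has entropy $h>0$. Then there are pairs $(n,s)$, with $n\to\infty$ and $\frac1n\log s\to h$, for which some arc $I$ contains $s$ subarcs with disjoint interiors, each mapped onto $I$ by $f^n$.

We also use two classical facts about polynomials with connected Julia set \cite[\S13, \S18]{MilnorBook}. There are only finitely many non-repelling periodic points. Every repelling periodic point is the landing point of a finite, nonzero number of rays, all of them periodic.

\begin{theo}\label{tree}
If $H\subset K$ is a finite tree with $f(H)\subset H$ and $\Crit(f)\subset H$, then
\[
h(H,f)=\hA(f)=\hG(f).
\]
\end{theo}

\begin{proof}
The continuum $\pi(H)$ is invariant and so contains $\Tc_0$. Hence $\hA(f)\le\hG(f)\le h(H,f)$. For the reverse inequality assume $h(H,f)>0$, and take $n$, $s$ and $I$ as above. Put $F=f^n$, identify $I$ with $[0,1]$, and let $\Phi:I\to I$ be $F$ followed by the retraction of $H$ onto $I$. A fixed point of $\Phi$ is fixed by $F$, unless it is an end of $I$ or a branch point of $H$. So $\Phi$ has finitely many fixed points.

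Two consecutive subarcs contain points $x<y$ with $\Phi(x)=1$ and $\Phi(y)=0$. Thus $\Phi-{\rm id}$ changes sign from plus to minus at $\lfloor s/2\rfloor$ or more interior points of $I$. Discard the branch points of $H$ and the non-repelling periodic points. Their number is at most some $C$ independent of $n$.

At a remaining point $z$, the map $F$ is locally injective and sends a neighborhood of $z$ in $I$ into $I$. If it were increasing there, $z$ would attract its neighbors in $I$. So $F$ exchanges the two half-arcs of $I$ at $z$. Now $F$ permutes these half-arcs and the rays landing at $z$, preserving their cyclic order. This permutation must be a half-turn. Hence, for any ray $R$ landing at $z$, the set $R\cup\{z\}\cup F(R)$ is an $F$-invariant ray pair separating the two components of $I\setminus\{z\}$.

These ray pairs form a chain. Theorem \ref{strip} gives $\lfloor s/2\rfloor-C\le6dn\,e^{n\hA(f)}$, and so $h(H,f)\le\hA(f)$.
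\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{II}}]
In the PCF case apply Theorem \ref{tree} to $\Hc(f)$. In the real case $K\cap\bbR$ is invariant and contains $\Crit(f)$, so we only have to see that it is an interval. A real point outside $K$ can be joined to $\infty$ off $K$. This path and its mirror image separate the real points on its left from those on its right. As $K$ is connected, it cannot have points of both kinds.
\end{proof}

\section{GCE of Quadratics}\label{sec:quadratic}

Here $f=f_c$ with $c\in\M$. We write $u_j=g^j(\pi(0))$ and $Y(u)=\pi^{-1}(u)$. Subsection \ref{sub:fibers} shows that non-critical periodic points of $\Tc$ are true repelling points. Subsection \ref{sub:upper} proves the second main estimate and the continuity of $\hA$. Subsection \ref{sub:envelope} identifies $\hA$ with $\hC$.

\subsection{Periodic Points of the Dendrite}\label{sub:fibers}

The symmetry $z\mapsto-z$ preserves $K$ and $\Fc$. So it induces an involution $u\mapsto-u$ of $\Tc$, which fixes $u_0$.

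\begin{lemm}\label{symmetry}
We have $g(u)=g(v)$ if and only if $v=\pm u$. If $u\ne u_0$, then $f$ is univalent near $Y(u)$ and maps it onto $Y(g(u))$. Moreover, $g$ is injective on each arc that does not have $u_0$ as an interior point.
\end{lemm}

\begin{proof}
The rule $f(z)\mapsto\{\pm\pi(z)\}$ defines a continuous map of $K$ onto the locally connected continuum $\Tc/\pm$. Its point inverses are the continua $f(Y(u))$, and it is a collapse. By Lemma \ref{saturated} and Theorem \ref{finest} it factors through $\pi$. So $g(u)=g(v)$ implies $v=\pm u$. The converse is clear.

If $u\ne u_0$, then $Y(g(u))$ is a non-separating continuum that misses $c$. So $f$ has two inverse branches near it. They map it onto $Y(u)$ and $Y(-u)$, and in particular $u\ne-u$. Finally, if $v\ne-v$, the involution reverses $[v,-v]$ and fixes an interior point of it. This point must be $u_0$.
\end{proof}

Let $\bbT=\bbR/\mathbb Z$, and let $\Imp(\theta)$ be the prime end impression of $K$ at angle $\theta\in\bbT$.

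\begin{lemm}\label{impression}
The map $\pi$ takes a single value $\tau(\theta)$ on $\Imp(\theta)$. The map $\tau:\bbT\to\Tc$ is continuous and onto, and $\tau(2\theta)=g(\tau(\theta))$.
\end{lemm}

\begin{proof}
By Wolff's lemma \cite[Proposition 2.2]{Pommerenke}, the inverse B\"ottcher map sends suitable circular arcs shrinking to $e^{2\pi{\bf i}\theta}$ onto crosscuts $C_k$ whose diameters tend to $0$. We may assume that $C_k$ converges to a point $y\in K$. Let $D_k$ be the part of $\bbC\setminus K$ that $C_k$ cuts off from $\infty$, so that $\Imp(\theta)\subset\overline{D_k}$.

Suppose that $\pi(x)\ne\pi(y)$ for some $x\in\Imp(\theta)$. Take $\varphi\in\Fc$ and $s,s'$ with $\varphi(y)<s<s'<\varphi(x)$. For large $k$, the saturated continuum $N=\{\varphi\le s\}$ contains both ends of $C_k$. So $C_k$ cuts $\widehat\bbC\setminus N$ into two domains, one containing $D_k$ and the other containing $\infty$ \cite[Proposition 2.12]{Pommerenke}.

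The continuum $\{\varphi\ge s'\}$ contains a neighborhood of $x$ in $J$. Landing points are dense in $J$, so it contains the landing point of a ray whose angle is not $\theta$. For large $k$ this ray misses $C_k$. The ray and the continuum then join $x$ to $\infty$ outside $N\cup C_k$. This contradicts $x\in\overline{D_k}$.

The other assertions hold because the impressions cover $J$, the set $\{(\theta,z):z\in\Imp(\theta)\}$ is closed, and $f(\Imp(\theta))\subset\Imp(2\theta)$.
\end{proof}

\begin{lemm}\label{periodic}
If $g^n(u)=u$ and the orbit of $u$ avoids $u_0$, then $Y(u)$ is a single repelling fixed point of $f^n$. If $u$ is also a cut point of $\Tc$, at least two rays land there.
\end{lemm}

\begin{proof}
Put $Y=Y(u)$ and $X=\tau^{-1}(u)$. By Lemma \ref{symmetry}, $f^n$ has an inverse branch $\Psi$ near $Y$ with $\Psi(Y)=Y$. We look for a neighborhood of $Y$ that $\Psi$ contracts.

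For $z\notin K$ let $\Theta(z)$ consist of the external angle of $z$. For $z\in K$ let $\Theta(z)=\tau^{-1}(\pi(z))$. By Lemma \ref{impression}, $\Theta$ has closed graph and $2\Theta(z)\subset\Theta(f(z))$. With $G$ the Green function of $K$, set
\[
D(z)=G(z)+\max_{\theta\in\Theta(z)}\dist(\theta,X).
\]
Then $D$ is upper semi-continuous and vanishes on $Y$. If $D(z_k)\to0$, all limit points of $(z_k)$ lie in $Y$. So the sets $\{D<\varepsilon\}$ are open neighborhoods of $Y$ that shrink to $Y$.

The preimage of $X$ under $\theta\mapsto2^n\theta$ is $\tau^{-1}(g^{-n}(u))$. As $g^{-n}(u)$ is finite, this is the disjoint union of $X$ and another compact set. Hence $\dist(2^n\theta,X)=2^n\dist(\theta,X)$ for $\theta$ near $X$. It follows that $D\circ\Psi\le2^{-n}D$ on $\{D<\varepsilon\}$ for small $\varepsilon$.

Let $U$ be the component of $\{D<\varepsilon\}$ containing $Y$. Then $\Psi(U)\subset U$, and some iterate of $\Psi$ maps $U$ into a compact subset of $U$. By the Schwarz lemma, $\Psi$ has an attracting fixed point $z$ that attracts compact subsets of $U$ uniformly. Since $\Psi(Y)=Y$, we get $Y=\{z\}$.

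All rays with angles in $X$ land at $z$. If $X$ is a single angle, then $\Tc\setminus\{u\}=\tau(\bbT\setminus X)$ is connected.
\end{proof}

\subsection{Wakes and the Continuity of the Arc Entropy}\label{sub:upper}

Consider a cycle with at least two rays landing at each of its points. The rays at a point cut the plane into sectors, and the sets of their angles form the {\bf portrait} of the cycle. We recall three results of the Douady--Hubbard theory from \cite[Theorems 1.1 and 1.2, Corollary 1.3]{MilnorOrbits}.
\begin{itemize}
\item[(W1)] Among the sectors at the points of such a cycle, the narrowest contains $c$.
\item[(W2)] Each such portrait has a {\bf wake}, an open set bounded by two parameter rays and their common landing point. The wake is the set of parameters having a repelling cycle with this portrait. It does not contain $0$.
\item[(W3)] Distinct wakes have disjoint boundaries, and are either nested or disjoint.
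\end{itemize}

\begin{defi}
Let $w_n(c)$ be the number of wakes that contain $c$ and whose angles have period dividing $n$. Equivalently, it is the number of repelling cycles of $f_c$ with at least two rays at each point, all fixed by $f_c^n$. Set
\[
\eta(c)=\limsup_{n\to\infty}\frac1n\log^+w_n(c).
\]
\end{defi}

For a given $n$ only finitely many wakes are involved. They are open, and $c$ lies on the boundary of at most one. Thus
\begin{equation}\label{stable}
w_n(c)\le w_n(c')\le w_n(c)+1\qquad\text{for $c'$ near $c$.}
\end{equation}
Take the narrowest sector of each cycle counted by $w_n(c)$. These sectors contain $c$ and have disjoint boundaries. Their widths are at most $\frac12$, so no two of them cover the plane. Hence they are nested, and their boundaries form a chain. Theorem \ref{strip} yields
\begin{equation}\label{lower}
w_n(c)\le12n\,e^{n\hA(f_c)}.
\end{equation}

The second main estimate goes in the opposite direction.

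\begin{theo}\label{upper}
If $c_k\to c$ in $\M$, then $\limsup_k\hA(f_{c_k})\le\eta(c)$.
\end{theo}

To prove it, we attach a graph to each parameter. Let $A_j=[u_0,u_j]$ for $j\ge1$. Each arc $[u_i,u_j]$ lies in the union of two such arcs, so $\hA(f)=\sup_jh(A_j,g)$. Let $r=r(j)\ge1$ be the first time at which $u_0$ is an interior point of $g^r(A_j)$, and let $r(j)=\infty$ if there is none. By Lemma \ref{symmetry}, $g^i$ is injective on $A_j$ for $i\le r$. If $r$ is finite, then
\[
g^r(A_j)=[u_r,u_{j+r}]=A_r\cup A_{j+r}.
\]
In this case draw two arrows, $j\to r$ and $j\to j+r$, and give both the {\bf length} $r$. The length $|\gamma|$ of a path $\gamma$ is the sum of the lengths of its arrows.

A path of length $n$ from $j$ to $i$ selects a subarc of $A_j$ that $g^n$ maps homeomorphically onto $A_i$. Distinct paths from $j$ of the same length select arcs with disjoint interiors.

\begin{lemm}\label{paths}
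Let $0<t<1$. If for each $j$ the sum of $t^{|\gamma|}$ over the paths from $j$ is finite, then $\hA(f)\le\log(1/t)$.
\end{lemm}

\begin{proof}
There are $O(t^{-n})$ paths from $j$ of length at most $n$. The maximal ones among them select arcs that cover $A_j$, and $g^n$ is injective on each such arc $B$.

Given $\varepsilon>0$, cover $\Tc$ by continua $Q_1,\ldots,Q_N$ of diameter less than $\varepsilon$. Two continua in a dendrite have connected intersection. So for $i<n$ the sets $B\cap g^{-i}(Q_l)$ are intervals, points or empty. Their ends divide $B$ into at most $4Nn+1$ points and open intervals. Each of these pieces contains at most one point of an $(n,\varepsilon)$-separated set. Hence $h(A_j,g)\le\log(1/t)$.
\end{proof}

\begin{lemm}\label{loops}
The number $L_j(n)$ of paths of length $n\ge1$ from $j$ to $j$ satisfies
\[
L_j(n)^2\le8n\,(w_{2n}(c)+1).
\]
\end{lemm}

\begin{proof}
Such a loop selects an arc $B\subset A_j$ with $g^n(B)=A_j$, and $B$ contains a fixed point $u$ of $g^n$. Let $L^+(n)$ count the loops for which $g^n|_B$ preserves orientation. For all but two of them, $u$ is an interior point of $B$, so different loops give different cut points $u$. At most $n$ of these points have $u_0$ in their orbit. For the others, Lemma \ref{periodic} gives $Y(u)=\{z\}$, where $z$ is a repelling fixed point of $f^n$ at which at least two rays land.

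Let $V$ be a component of $A_j\setminus\{u\}$. The connected set $\pi^{-1}(V)$ lies in one sector at $z$. For $v\in V$ close to $u$, the set $Y(v)$ is close to $z$ and $g^n(v)\in V$. So $f^n$ maps this sector to itself near $z$, and therefore fixes every ray at $z$. The cycle of $z$ is thus counted by $w_n(c)$, and it has at most $n$ points. We conclude that
\[
L^+(n)\le nw_n(c)+n+2.
\]
Two loops that both preserve or both reverse orientation compose to one that preserves it. Hence $L_j(n)^2\le2L^+(2n)\le8n(w_{2n}(c)+1)$.
\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{upper}}]
Fix $0<t<e^{-\eta(c)}$, and choose an integer $m$ with $2^{1/m}t<1$. Call a nonempty path an {\bf excursion} if all its intermediate vertices exceed $m$. The two arrows at a vertex have the same length $r$, and one of them ends at $r$. So in an excursion every arrow of length at most $m$, except the last arrow, is forced. Hence, for any parameter, at most $2^{1+n/m}$ excursions of length $n$ start from a given vertex.

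Work in the graph of $c_k$. Let $E_{k,n}$ be the $m\times m$ matrix whose $(i,j)$ entry counts the excursions of length $n$ from $i$ to $j$, and let $M_k=\sum_nE_{k,n}t^n$. Cut a path at its visits to $\{1,\ldots,m\}$. This leaves excursions counted by $M_k$, and at most two others. So, if the spectral radius of $M_k$ is less than $1$, Lemma \ref{paths} gives $\hA(f_{c_k})\le\log(1/t)$. It is enough to show that this happens for all large $k$.

Suppose not. Pass to a subsequence along which $M_k$ has spectral radius at least $1$ and each $E_{k,n}$ is eventually equal to some $E_n$. By dominated convergence $M_k\to M=\sum_nE_nt^n$, so $M$ has spectral radius $\rho\ge1$. As $M$ is non-negative, $\rho$ is one of its eigenvalues $\lambda$. Thus
\[
\sum_{q\ge1}\zeta^q\,{\rm tr}\,M^q=\sum_\lambda\frac{\lambda\zeta}{1-\lambda\zeta}
\]
has a pole at $\zeta=1/\rho\le1$, and $\sum_q{\rm tr}\,M^q=\infty$.

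On the other hand, expand $\sum_q{\rm tr}\,M^q$ in powers of $t$. The coefficient of $t^n$ depends only on $E_1,\ldots,E_n$. For large $k$ it therefore equals $L_1(n)+\cdots+L_m(n)$, computed for $c_k$. By Lemma \ref{loops} and \eqref{stable},
\[
\sum_{q\ge1}{\rm tr}\,M^q\le m\sum_{n\ge1}t^n\sqrt{8n\,(w_{2n}(c)+2)}.
\]
The right side is finite because $t<e^{-\eta(c)}$. This is a contradiction.
\end{proof}

\begin{theo}\label{formula}
The function $c\mapsto\hA(f_c)$ is continuous on $\M$, and
\begin{equation}\label{eq:formula}
\hA(f_c)=\eta(c)=\sup_{n\ge1}\frac1n\log^+\frac{w_n(c)}{12n}.
\end{equation}
\end{theo}

\begin{proof}
The supremum is at least $\eta(c)$, and by \eqref{lower} it is at most $\hA(f_c)$. Theorem \ref{upper} for the constant sequence gives $\hA(f_c)\le\eta(c)$. This proves \eqref{eq:formula}. The supremum is lower semi-continuous by \eqref{stable}, and Theorem \ref{upper} now gives upper semi-continuity.
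\end{proof}

\subsection{The Lower Envelope and its Sublevel Sets}\label{sub:envelope}

Two more known results are needed. First, if $\nu$ is an ergodic measure of $g$ and $A$ is a compact set with $\nu(A)>0$, then $h_\nu(g)\le h(A,g)$. This follows from the local entropy formula \cite{BK}. Second, by Yoccoz's theorem \cite{Hubbard,McMullen}, if $c$ lies in a non-hyperbolic component of the interior $\M^o$, then $f_c$ is infinitely renormalizable. That is, for infinitely many $q$ the map $f_c^q$ has a quadratic-like restriction whose filled Julia set $K_q$ is connected and contains $0$.

\begin{theo}\label{interior}
If $c\in\M^o$, then $\hG(f_c)=\hA(f_c)$.
\end{theo}

\begin{proof}
Let $P$ be the closure of $\{u_j:j\ge0\}$. We claim that
\[
\Tc_0\subset P\cup\bigcup_jA_j.
\]
Since $g(A_j)\subset A_1\cup A_{j+1}$, the closure of $\bigcup_jA_j$ is an invariant continuum, and so contains $\Tc_0$. Let $v=\lim v_k$ with $v_k\in A_{j_k}$. We may assume that $u_{j_k}\to p\in P$, so that the arcs $[u_{j_k},p]$ shrink to $p$. If $v\ne p$, then $v_k\in[u_0,p]$ for large $k$, and hence $v\in[u_0,p]$. As $[u_0,p]\subset A_{j_k}\cup[u_{j_k},p]$, we get $v\in A_{j_k}$ for large $k$. This proves the claim.

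Every ergodic measure on $\Tc_0$ thus gives positive mass to $P$ or to some $A_j$. By the variational principle,
\[
\hA(f_c)\le\hG(f_c)\le\max\{\hA(f_c),\,h(P,g)\}.
\]
It remains to see that $h(P,g)=0$. If $f_c$ is hyperbolic, the critical orbit visits finitely many Fatou components, and $P$ is finite. Otherwise take $q$ and $K_q$ as above. By the Straightening Theorem \cite{DH} and \cite{Lyubich}, $h(K_q,f_c^q)=\log2$. The set $P$ is covered by the $q$ sets $\pi(f_c^i(K_q))$, $0\le i<q$, and on each of them $g^q$ is a factor of $(K_q,f_c^q)$. So $h(P,g)\le\frac1q\log2$ for arbitrarily large $q$.
\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{III}}]
Centers of hyperbolic components accumulate at every point of $\partial\M$, so $\M^o$ is dense in $\M$. The function $\hA$ is continuous, is at most $\hG$ everywhere, and equals $\hG$ on $\M^o$. Hence $\hC(c)=\hA(f_c)$ for all $c\in\M$, and $\hC$ is continuous.

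Let $t\ge0$ and $\hC(c)>t$. By \eqref{eq:formula}, $w_n(c)>12n\,e^{nt}$ for some $n$. The wakes counted by $w_n(c)$ are nested. On the smallest of them $w_n\ge w_n(c)$, and so $\hC>t$ on its intersection with $\M$. Thus $\hC^{-1}([0,t])$ is obtained from the continuum $\M$ by removing at most countably many wakes. Remove them one at a time. The boundary of a wake meets $\M$ in one point, so by (A) each step leaves a continuum containing $0$. The intersection of these nested continua is a continuum.
\end{proof}

\begin{rema}
Since $\hC=\hA$, Theorem \ref{tree} gives $\hC(c)=h(\Hc(f_c),f_c)$ for PCF $f_c$, and $\hC(c)=h(K\cap\bbR,f_c)$ for $c\in[-2,\frac14]$. So the argument also reproves the theorem of \cite{DS,Tiozzo} that the classical core entropy extends continuously to $\M$.
\end{rema}

\end{document}
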